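\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}

\title{Bott Vanishing for Bott--Samelson Varieties}
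\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Bott--Samelson variety satisfies Bott vanishing. The word is arbitrary, and the group is either semisimple in any characteristic or a complex Kac--Moody group. The same argument gives a version of Kawamata--Viehweg type and a version for mixed Hodge modules. We deduce relative Bott vanishing for all Demazure resolutions of Schubert varieties, and Bott vanishing for a large class of brick manifolds.
\end{abstract}
\maketitle

\section{Introduction}

A smooth projective variety $X$ satisfies \emph{Bott vanishing} if
$$H^q(X,\Omega^p_X\otimes L)=0\quad\text{for all } q>0,\ p\geq 0,\text{ and all ample } L.$$
This goes far beyond the range $p+q>\dim X$ of the Kodaira--Akizuki--Nakano theorem. It holds for toric varieties; see \cite{BTLM97,Fuj07} for proofs and history. Wei \cite{Wei23} gave a Hodge-theoretic proof, which allows $\R$-divisors and mixed Hodge modules and rests on the triviality of the logarithmic cotangent bundle. As he notes, the natural question is which other varieties have the property.

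Among rationally connected varieties, the first non-toric example was the quintic del Pezzo surface \cite{Tot20}. It was followed by the stable quotients of $(\P^1)^n$ by $PGL_2$ \cite{Tor20} and by nineteen non-toric Fano threefolds \cite{Tot23}. For the varieties of Schubert calculus, the known results point the other way. Bott vanishing fails for $SL_3/B$, for quadrics of dimension at least three, and for many other flag varieties \cite{BTLM97,Bel25}. We show that it nevertheless holds for the standard resolutions of all Schubert varieties, in every type and dimension.

Let $G$ be a simply connected semisimple group over an algebraically closed field $\Bbbk$ of any characteristic, or a Kac--Moody group over $\Bbbk=\C$ as in \cite{Kum02}. Let $B$ be a Borel subgroup. We write $\alpha_i$, $\varpi_i$ and $P_i$ for the simple roots, fundamental weights and minimal parabolic subgroups. Fix a word $(i_1,\dots,i_n)$, not necessarily reduced. Its \emph{Bott--Samelson variety} is
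$$Z=\{(x_1,\dots,x_n)\in (G/B)^n \mid x_{k-1}\text{ and }x_k\text{ agree in }G/P_{i_k}\text{ for all }k\},$$
where $x_0$ is the base point of $G/B$. It is an $n$-step tower of $\P^1$-bundles. The divisors $D_k=\{x_k=x_{k-1}\}$ form a simple normal crossing (SNC) divisor $D=D_1+\dots+D_n$. Throughout, $D'=\sum_{k\in I}D_k$ denotes the part of $D$ given by an arbitrary subset $I\subset\{1,\dots,n\}$.

Our main result is the following.

\begin{thm}\label{T:main}
Every Bott--Samelson variety $Z$ satisfies Bott vanishing. More generally, for every ample line bundle $L$ on $Z$ and every $D'$,
$$H^q(Z,\Omega^p_Z(\log D')\otimes L)=0\quad\text{for all } p\geq 0,\ q\geq 1.$$
\end{thm}

For $D'=0$, the cases $p=0$ and $p=n$ belong to the classical theory of line bundles on $Z$; see \cite{MR85,Kum02,BK05} and especially Lauritzen--Thomsen \cite{LT04}. The cohomology of the tangent bundle is studied in \cite{CKP15,Cha18}. The word $(1,2,1)$ for $SL_3$ gives the Fano threefold (3.24), one of the cases settled in \cite{Tot23}. To our knowledge the general statement is new, even for reduced words in type $A$.

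Being a tower of $\P^1$-bundles is not enough for Bott vanishing (Remark \ref{R:tower}). Nor does the theorem follow by semicontinuity from the degeneration of $Z$ to a toric tower \cite{GK94,Pas10}, because ample line bundles need not stay ample in the limit (Example \ref{E:Fano}).

We obtain Theorem \ref{T:main} from a statement of Kawamata--Viehweg type. Let $H_k$ be the pull-back under $x_k$ of the line bundle on $G/B$ attached to $\varpi_{i_k}$. The $H_k$ form a basis of $\Pic Z$, and $\sum\mu_kH_k$ is ample exactly when all $\mu_k>0$. Let $k^+$ be the smallest $j>k$ with $i_j=i_k$. If there is no such $j$, we call $k$ \emph{final} and set $k^+=n+1$. For real numbers $\bd=(d_k)_{k\in I}$, put $\bd D'=\sum_{k\in I}d_kD_k$.

\begin{thm}\label{T:KV}
Let $L$ be a line bundle on $Z$, let $0\leq d_k\leq 1$ for $k\in I$, and write $L-\bd D'=\sum\mu_kH_k$ in $\Pic(Z)_\R$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
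\item $\mu_k>0$ for every final $k$;
\item $\mu_k\geq 1$ for every other $k$, with strict inequality if $k^+\in I$ and $d_{k^+}=0$.
\end{enumerate}
Then
$$H^q(Z,\Omega^p_Z(\log D')(-D')\otimes L)=0\quad\text{for all } p\geq 0,\ q\geq 1.$$
\end{thm}

Two special cases explain the hypotheses. If all $d_k=1$, they say precisely that $L-D'$ is ample, and we get Theorem \ref{T:main}. If no letter is repeated, then $Z$ is toric, (ii) is empty, and the statement is a case of \cite[Theorem 1.1]{Wei23}. When letters repeat, the bound in (ii) cannot be lowered in general (Example \ref{E:sharp}).

The second theorem of \cite{Wei23} also has a counterpart. As in that paper, a mixed Hodge module is represented by a filtered right $\sD$-module $(\cM,F_\bullet)$. It is \emph{non-characteristic with respect to $(Z,D)$} if the inclusion of every stratum of $D$ is non-characteristic for it. We write $T^p_Z(-\log D')$ for the dual of $\Omega^p_Z(\log D')$.

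\begin{thm}\label{T:MHM}
Let $\Bbbk=\C$, and let $(\cM,F_\bullet)$ be a graded-polarizable mixed Hodge module on $Z$, non-characteristic with respect to $(Z,D)$, with $F_{s-1}\cM=0$. Fix an integer $r\geq 0$. Let $L$ be as in Theorem \ref{T:KV}, with the bound $1$ in \textup{(ii)} replaced by $r+1$. Then
$$H^q(Z,T^p_Z(-\log D')\otimes\Gr^F_a\cM\otimes L)=0$$
for all $a\leq s+r$, $p\geq 0$ and $q\geq 1$.
\end{thm}

Totaro conjectured a relative form of Bott vanishing for birational morphisms of smooth varieties \cite[Conjecture 4.1]{Tot23}. It is true for toric morphisms \cite{Fuj07}, but Wei found a counter-example in general \cite[\S3]{Wei23}. It holds for Demazure resolutions, however singular the Schubert variety may be.

\begin{thm}\label{T:rel}
Let $f:Z\to X$ be a morphism to a projective variety, and let $L$ be an $f$-ample line bundle. Then
$$R^qf_*(\Omega^p_Z(\log D')\otimes L)=0\quad\text{for all } p\geq 0,\ q\geq 1.$$
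\end{thm}

The image of $\pi=x_n:Z\to G/B$ is a Schubert variety $X_w$, where $w$ is the \emph{Demazure product} of the word. The fiber $Y=\pi^{-1}(wB/B)$ is Escobar's \emph{brick manifold} \cite{Esc16}. Brick manifolds compactify braid varieties, and they include resolutions of all Richardson varieties.

\begin{thm}\label{T:brick}
Let $Y$ be the brick manifold of $(i_1,\dots,i_n)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $L$ is the restriction of an ample line bundle on $Z$, then
$$H^q(Y,\Omega^p_Y(\log D'|_Y)\otimes L)=0\quad\text{for all } p\geq 0,\ q\geq 1.$$
\item Suppose that for each non-final $k$, deleting the letters in positions $k,\dots,k^+-1$ leaves the Demazure product unchanged. Then \textup{(1)} holds for every ample line bundle on $Y$. In particular, $Y$ satisfies Bott vanishing.
\end{enumerate}
\end{thm}

For semisimple $G$, the condition in (2) holds for every concatenation of three words whose Demazure products are all the longest element (Remark \ref{R:long}).

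The proof replaces the trivial logarithmic cotangent bundle of the toric case by the filtration of $T_Z$ coming from the tower. It turns out that \emph{each} of the resulting $2^n$ line bundle subquotients of $\bigoplus_p\Omega^p_Z\otimes L$ has no higher cohomology, although these line bundles need not be nef. Each has the form
$$K_Z+(\text{part of }D)+(\text{nef}).$$
Whenever the nef class vanishes on an extremal curve, the part of $D$ contains a specific component that is positive on that curve, and a triangular perturbation makes the class ample. Applying Kawamata--Viehweg vanishing or Frobenius splitting with a boundary supported on $D$ is a classical method; see \cite{LT04} and \cite[\S2.3]{Bri05}. The new point is that it applies to all these subquotients, for every ample $L$.

Theorems \ref{T:main}--\ref{T:MHM} are proved in \S2, and Theorems \ref{T:rel} and \ref{T:brick} in \S3. In \S4 we give non-toric Fano examples in every dimension at least three, a character formula, and counter-examples to stronger statements.

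\section{Proof of the vanishing theorems}

We write line bundles additively when convenient. For a weight $\lambda$, let $L(\lambda)=G\times^B\Bbbk_{-\lambda}$, and let $L_k(\lambda)$ be its pull-back to $Z$ under $x_k$. It is globally generated when $\lambda$ is dominant. Put
$$H_k=L_k(\varpi_{i_k}),\qquad T_k=L_k(\alpha_{i_k}).$$
Let $k^-$ be the largest $j<k$ with $i_j=i_k$. If there is none, set $k^-=0$, with the convention $H_0=0$.

Let $Z_k$ be the Bott--Samelson variety of $(i_1,\dots,i_k)$. The projection $Z_k\to Z_{k-1}$ is the pull-back of the $\P^1$-bundle $G/B\to G/P_{i_k}$. The divisor $D_k$ is the preimage of a section of this projection. In particular $D$ is SNC, and its $n$ components meet at the point $z_0=(x_0,\dots,x_0)$.

For each $k$, define a curve $C_k\subset Z$ by
$$x_j=t\ \text{ for } k\leq j<k^+,\qquad x_j=x_0\ \text{ otherwise},\qquad t\in P_{i_k}/B\simeq\P^1.$$
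These points lie in $Z$, because consecutive entries differ only at steps that carry the letter $i_k$. By construction,
\begin{equation}\label{E:degree}
L_j(\lambda)\cdot C_k=
\begin{cases}
\langle\lambda,\alpha_{i_k}^\vee\rangle & \text{if } k\leq j<k^+,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

The following facts are standard. For semisimple groups, the description of the ample cone is \cite[Theorem 3.1]{LT04}. We include a proof that covers both of our settings.

\begin{prop}\label{P:geometry}
The following hold on $Z$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $H_k$ form a basis of $\Pic Z$, and $H_j\cdot C_k=\delta_{jk}$. An $\R$-divisor is ample if and only if it has positive degree on every $C_k$.
\item $T_k$ is the pull-back of the relative tangent bundle of $Z_k\to Z_{k-1}$, and
\begin{equation}\label{E:basic}
T_k=D_k+H_k-H_{k^-}\quad\text{in }\Pic Z.
\end{equation}
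\item If $k$ is not final, then $D_{k^+}\cdot C_k=1$, and $D_j\cdot C_k=0$ for $j>k^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $k$ and put $i=i_k$. The group $P_i$ has a two-dimensional irreducible module with weights $\varpi_i$ and $\varpi_i-\alpha_i$. Let $\cV$ be the associated vector bundle on $G/P_i$. Then $G/B$ is the bundle of lines in $\cV$, with tautological sequence
$$0\to L(-\varpi_i)\to\cV\to L(\alpha_i-\varpi_i)\to 0.$$
Thus $H_k$ is a relative $\cO(1)$ for $Z_k\to Z_{k-1}$, and $T_k$ is the relative tangent bundle. In particular, the $H_k$ form a basis of $\Pic Z$.

The equality $H_j\cdot C_k=\delta_{jk}$ follows from \eqref{E:degree}. Given any irreducible curve $C\subset Z$, let $j$ be the first index for which $x_j$ is not constant on $C$. Then $C$ maps onto a fiber of $Z_j\to Z_{j-1}$, so $H_j\cdot C>0$. Hence the globally generated bundle $\sum H_j$ is ample. Since each $H_j$ is nef, (a) follows.

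The pull-backs of $\cV$ under $x_{k-1}$ and $x_k$ coincide, and $D_k$ is the zero scheme of the composite
$$L_{k-1}(-\varpi_i)\to\cV\to L_k(\alpha_i-\varpi_i).$$
So $D_k=T_k-H_k+L_{k-1}(\varpi_i)$. If $i_j\neq i$, then $\varpi_i$ extends to a character of $P_{i_j}$, and therefore
\begin{equation}\label{E:shift}
L_j(\varpi_i)\simeq L_{j-1}(\varpi_i).
\end{equation}
This gives $L_{k-1}(\varpi_i)=H_{k^-}$, which proves (b).

For $j\geq k^+$, we have $T_j\cdot C_k=H_j\cdot C_k=0$ by \eqref{E:degree}. So \eqref{E:basic} gives $D_j\cdot C_k=H_{j^-}\cdot C_k$. This is $1$ if $j=k^+$ and $0$ otherwise.
\end{proof}

\begin{definition}\label{D:positive}
Let $r\geq 0$ be an integer. A line bundle $N$ on $Z$ is \emph{$r$-positive} if there is an $\R$-divisor $\Delta$ with $0\leq\Delta\leq D$ such that
$$(N-\Delta)\cdot C_k>0\ \text{ for final }k,\qquad (N-\Delta)\cdot C_k>r\ \text{ for all other }k.$$
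\end{definition}

In this situation $N-\Delta$ is ample, by Proposition \ref{P:geometry}(a). The next proposition is thus Kawamata--Viehweg vanishing for boundaries supported on $D$. In positive characteristic we use the splitting of Mehta--Ramanathan \cite{MR85} in the usual way; compare \cite{BK05,SS10}.

\begin{prop}\label{P:KV}
If $N$ is $0$-positive, then $H^q(Z,\omega_Z\otimes N)=0$ for all $q\geq 1$.
\end{prop}

\begin{proof}
Ampleness is an open condition, so we may assume that $\Delta$ has rational coefficients in $[0,1)$. In characteristic zero, the claim is then the Kawamata--Viehweg theorem for an SNC boundary \cite{EV92}.

Suppose that $\Bbbk$ has characteristic $\ell>0$. Summing \eqref{E:basic} gives
\begin{equation}\label{E:canonical}
-K_Z=\sum_kT_k=D+\sum_{k\text{ final}}H_k.
\end{equation}
Since the $H_k$ are globally generated, there is a section $\sigma$ of $\omega_Z^{-1}$ with divisor $D+R$, where $R$ is effective and avoids $z_0$.

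Let $F$ be the $e$-th power of the absolute Frobenius, let $Q=\ell^e$, and let $\Tr:F_*\omega_Z\to\omega_Z$ be the trace map. Consider the $\cO_Z$-linear map
$$\phi:\omega_Z\to F_*\omega_Z,\qquad\eta\mapsto\eta^Q\sigma^{Q-1}.$$
Choose local equations $t_1,\dots,t_n$ of the $D_k$ at $z_0$, and put $dt=dt_1\wedge\dots\wedge dt_n$. Then $\phi(dt)=u\,(t_1\cdots t_n)^{Q-1}dt$ with $u$ a unit. By the local formula for the trace \cite[\S1.3]{BK05}, the form $\Tr\phi(dt)$ does not vanish at $z_0$. Hence the endomorphism $\Tr\circ\,\phi$ of $\omega_Z$ is a nonzero scalar.

Since $\lfloor Q\Delta\rfloor\leq(Q-1)D$, the map $\phi$ factors through $F_*(\omega_Z(-\lfloor Q\Delta\rfloor))$. After tensoring with $N$, we obtain an injection
$$H^q(Z,K_Z+N)\hookrightarrow H^q(Z,K_Z+QN-\lfloor Q\Delta\rfloor).$$
Choose $m\geq1$ with $m\Delta$ integral, and write $Q=bm+c$ with $0\leq c<m$. Then
$$QN-\lfloor Q\Delta\rfloor=b(mN-m\Delta)+(cN-\lfloor c\Delta\rfloor).$$
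Here $mN-m\Delta$ is ample and $c$ takes finitely many values. By Serre vanishing, the target of the injection is zero for $q\geq1$ and $e\gg 0$.
\end{proof}

We now filter the bundles of polyvector fields. For $S\subset\{1,\dots,n\}$, put
$$N_S=\sum_{k\in S}(H_k-H_{k^-}),\qquad T_{S,I}=N_S+\sum_{k\in S\setminus I}D_k.$$
Let $\mathbf 1_S$ be the indicator function of $S$, so that $\mathbf 1_S(n+1)=0$. Proposition \ref{P:geometry}(a) gives
\begin{equation}\label{E:NS}
N_S\cdot C_k=\mathbf 1_S(k)-\mathbf 1_S(k^+).
\end{equation}

\begin{prop}\label{P:filtration}
The bundle $T^p_Z(-\log D')$ has a filtration by subbundles whose successive quotients are the line bundles $T_{S,I}$ with $|S|=p$. For $D'=D$, these are the $N_S$.
\end{prop}

\begin{proof}
Let $D'_{\leq k}$ be the divisor $\sum_{j\in I,\,j\leq k}D_j$ on $Z_k$. Locally over $Z_{k-1}$, the bundle $g:Z_k\to Z_{k-1}$ with its section $D_k$ is a product with $(\P^1,\infty)$. So there is an exact sequence
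$$0\to T'_k\to T_{Z_k}(-\log D'_{\leq k})\to g^*T_{Z_{k-1}}(-\log D'_{\leq k-1})\to 0,$$
where $T'_k=T_k-D_k$ for $k\in I$, and $T'_k=T_k$ otherwise. Hence $T_Z(-\log D')$ is filtered by the $T'_k$, and its $p$-th exterior power is filtered by the sums $\sum_{k\in S}T'_k$ with $|S|=p$. By \eqref{E:basic}, such a sum equals $T_{S,I}$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{P:key}
Let $r\geq0$, and let $L$ be as in Theorem \ref{T:KV}, with the bound $1$ in \textup{(ii)} replaced by $r+1$. Then $L+T_{S,I}$ is $r$-positive for every $S\subset\{1,\dots,n\}$.
\end{prop}

\begin{proof}
Put
$$\Delta_0=\bd D'+\sum_{k\in S\setminus I}D_k,\qquad A=L+T_{S,I}-\Delta_0=L-\bd D'+N_S.$$
Then $0\leq\Delta_0\leq D$, and by \eqref{E:NS},
$$A\cdot C_k=\mu_k+\mathbf 1_S(k)-\mathbf 1_S(k^+).$$
This number is positive if $k$ is final, and it is at least $r$ otherwise. Let $J$ be the set of non-final $k$ for which it equals $r$.

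For $k\in J$ we must have $\mu_k=r+1$ and $k^+\in S$. It follows that \emph{$D_{k^+}$ has positive coefficient in $\Delta_0$}. Indeed, if $k^+\notin I$, the coefficient is $1$. If $k^+\in I$, it is $d_{k^+}$, which is nonzero because the inequality in (ii) is not strict at $k$.

For a real number $c>0$, consider the effective divisor
$$E=\sum_{j\in J}c^{\,j^+}D_{j^+}.$$
The map $j\mapsto j^+$ is injective on $J$. So for $k\in J$, Proposition \ref{P:geometry}(c) gives
$$E\cdot C_k=c^{\,k^+}+\sum_{j\in J,\ j^+<k^+}c^{\,j^+}\,(D_{j^+}\cdot C_k).$$
Fix $c$ large enough that this is positive for all $k\in J$.

Let $\Delta=\Delta_0-\varepsilon E$ with $\varepsilon>0$ small. The support of $E$ lies in that of $\Delta_0$, so $0\leq\Delta\leq D$. The class $L+T_{S,I}-\Delta=A+\varepsilon E$ has degree greater than $r$ on $C_k$ for $k\in J$. For $k\notin J$, the inequality in Definition \ref{D:positive} already holds strictly for $A$, so it persists for small $\varepsilon$.
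\end{proof}

\begin{proof}[Proof of Theorem \ref{T:KV}]
The wedge product into $\Omega^n_Z(\log D')=\omega_Z(D')$ gives an isomorphism
$$\Omega^p_Z(\log D')(-D')\simeq\omega_Z\otimes T^{n-p}_Z(-\log D').$$
By Proposition \ref{P:filtration}, the twist of this bundle by $L$ is filtered by the line bundles $K_Z+L+T_{S,I}$ with $|S|=n-p$. None of them has higher cohomology, by Proposition \ref{P:key} with $r=0$ and Proposition \ref{P:KV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:geometry}(a), we have $L=\sum m_kH_k$ with integers $m_k\geq 1$. Apply Theorem \ref{T:KV} to $L+D'$, with $d_k=1$ for all $k\in I$.
\end{proof}

For Hodge modules we need one more input, which is used nowhere else in the paper. It is the non-characteristic case of Wei's Kawamata--Viehweg form of Saito vanishing \cite[Theorem 1.2]{Wei22}, as it appears in the proof of \cite[Theorem 1.2]{Wei23}.

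\begin{thm}[Wei]\label{T:Wei}
Let $X$ be a smooth complex projective variety of dimension $n$ with an SNC divisor $D$. Let $\cM$ be a graded-polarizable mixed Hodge module that is non-characteristic with respect to $(X,D)$. Let
$$K_a^\bullet=\bigl[\Gr^F_{a-n}\cM\otimes T^n_X(-\log D)\to\dots\to\Gr^F_{a-1}\cM\otimes T_X(-\log D)\to\Gr^F_a\cM\bigr]$$
be the graded logarithmic de Rham complex, placed in degrees $-n,\dots,0$. If $N$ is a line bundle and $N-\Delta$ is ample for some $\R$-divisor $0\leq\Delta\leq D$, then $\H^q(X,K_a^\bullet\otimes N)=0$ for all $a$ and all $q\geq 1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:MHM}]
A filtration of a vector bundle by subbundles stays exact after tensoring with any coherent sheaf. By Propositions \ref{P:filtration} and \ref{P:key}, it is therefore enough to show that
\begin{equation}\label{E:claim}
H^q(Z,\Gr^F_a\cM\otimes N)=0\quad\text{for } q\geq 1,\ a\leq s+r,\ N\text{ $r$-positive}.
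\end{equation}
We argue by induction on $r$, adapting the induction on the Hodge filtration used in \cite{Wei23}.

We first check that $K_a^{-j}\otimes N$ has no higher cohomology for $j\geq 1$. If $r=0$, this sheaf is zero. If $r\geq 1$, it is filtered by the sheaves $\Gr^F_{a-j}\cM\otimes(N+N_S)$ with $|S|=j$. By \eqref{E:NS}, the degree $N_S\cdot C_k$ is at least $-1$, and it is nonnegative when $k$ is final. So $N+N_S$ is $(r-1)$-positive. Since $a-j\leq s+r-1$, the inductive hypothesis applies.

The hypercohomology spectral sequence now gives
$$H^q(Z,\Gr^F_a\cM\otimes N)\simeq\H^q(Z,K_a^\bullet\otimes N)\quad\text{for } q\geq 1.$$
The right-hand side vanishes by Theorem \ref{T:Wei}, which proves \eqref{E:claim}.
\end{proof}

\section{Relative Bott vanishing and brick manifolds}

\begin{proof}[Proof of Theorem \ref{T:rel}]
Let $A$ be ample on $X$, and put $\mathcal E=\Omega^p_Z(\log D')\otimes L$. For $m\gg 0$, all the sheaves $R^qf_*\mathcal E\otimes A^m$ are globally generated and have no higher cohomology. The Leray spectral sequence then gives
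$$H^0(X,R^qf_*\mathcal E\otimes A^m)=H^q(Z,\mathcal E\otimes f^*A^m).$$
For $m\gg 0$ the line bundle $L\otimes f^*A^m$ is ample, so the right-hand side vanishes for $q\geq 1$ by Theorem \ref{T:main}. Hence $R^qf_*\mathcal E=0$.
\end{proof}

Let $U=BwB/B$ be the open cell of $X_w$. It is an affine space, and a finite-dimensional unipotent subgroup of $B$ acts on it simply transitively. The map $\pi$ is $B$-equivariant and each $D_k$ is $B$-stable. So the action gives an isomorphism
\begin{equation}\label{E:product}
\pi^{-1}(U)\simeq U\times Y,
\end{equation}
under which $D_k$ corresponds to $U\times(D_k\cap Y)$. It follows that $Y$ is smooth and irreducible, and that $D|_Y$ is SNC. Some of the $D_k\cap Y$ may be empty.

If $k$ is final, then $H_k=\pi^*L(\varpi_{i_k})$ by \eqref{E:shift}, so $H_k|_Y$ is trivial. In particular, \eqref{E:canonical} shows that $K_Y+D|_Y\sim 0$.

\begin{proof}[Proof of Theorem \ref{T:brick}]
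(1) Let $\widetilde L$ be an ample line bundle on $Z$ that restricts to $L$. Since $U$ is affine, Theorem \ref{T:rel} gives
$$H^q(\pi^{-1}(U),\Omega^p_Z(\log D')\otimes\widetilde L)=0\quad\text{for } q\geq 1.$$
As $U$ is an affine space and $Y$ is smooth, $\Pic(U\times Y)=\Pic Y$. So under \eqref{E:product}, $\widetilde L$ is the pull-back of $L$. The sheaf above therefore has $\cO_U\boxtimes(\Omega^p_Y(\log D'|_Y)\otimes L)$ as a direct summand, and the claim follows from the K\"unneth formula.

(2) We show that every ample line bundle $L$ on $Y$ extends to an ample line bundle on $Z$. The restriction map $\Pic Z\to\Pic\pi^{-1}(U)=\Pic Y$ is surjective, so $L=\sum m_kH_k|_Y$ for some integers $m_k$. For final $k$ we may take $m_k=1$, because $H_k|_Y$ is trivial.

Let $k$ be non-final. The intersection $D_k\cap\dots\cap D_{k^+-1}$ is the Bott--Samelson variety of the word with these positions deleted. By assumption, $\pi$ maps it onto $X_w$. So there is a point $(y_1,\dots,y_n)\in Y$ with
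$$y_{k-1}=y_k=\dots=y_{k^+-1},$$
where $y_0=x_0$. The fiber $\Lambda\simeq\P^1$ of $G/B\to G/P_{i_k}$ through $y_{k-1}$ also contains $y_{k^+}$. Replace $y_k,\dots,y_{k^+-1}$ by a variable point $t\in\Lambda$, and keep the other entries fixed. This defines a curve $C'_k\subset Z$, which lies in $Y$ because $k^+\leq n$. Formula \eqref{E:degree} holds for $C'_k$ as well, so $H_j\cdot C'_k=\delta_{jk}$. Hence $m_k=L\cdot C'_k>0$.

Thus $\sum m_kH_k$ is ample on $Z$, and (1) applies.
\end{proof}

\begin{remark}\label{R:long}
Let $G$ be semisimple. Suppose that the word is a concatenation of three words, each having the longest element $w_0$ as its Demazure product. The middle word contains every letter, while $i_k$ does not occur strictly between $k$ and $k^+$. So the positions $k,\dots,k^+-1$ cannot meet both the first and the third word. One of these two words survives the deletion, and the condition in Theorem \ref{T:brick}(2) holds.

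Without that condition, $Y$ can have ample line bundles that are not restrictions of ample line bundles on $Z$. Our argument does not cover them, and we do not know whether every brick manifold satisfies Bott vanishing.
\end{remark}

\section{Examples and counter-examples}

By \eqref{E:degree} and \eqref{E:canonical},
\begin{equation}\label{E:Fano degree}
-K_Z\cdot C_k=2+\sum_{k<j<k^+}\langle\alpha_{i_j},\alpha_{i_k}^\vee\rangle.
\end{equation}
So $Z$ is Fano exactly when all these numbers are positive; compare \cite{Cha18,BS22}. Since $T^p_Z\simeq\Omega_Z^{n-p}\otimes\omega_Z^{-1}$, Theorem \ref{T:main} has the following consequence. It extends the vanishing for the tangent bundle in \cite{Cha18} to all polyvector fields. It also gives a positive answer, for these varieties, to the question at the end of \cite[\S2]{Tot23}.

\begin{cor}
If $Z$ is Fano, then $H^q(Z,T^p_Z\otimes N)=0$ for every nef line bundle $N$ and all $p\geq0$, $q\geq1$.
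\end{cor}

\begin{example}\label{E:Fano}
Take $G=SL_3$ and the alternating word $(1,2,1,2,\dots)$ of length $n\geq 3$. Then $Z$ parametrizes chains
$$l_0\ni p_1\in l_2\ni p_3\in l_4\ni\cdots$$
of points and lines in $\P^2$, starting from a fixed line $l_0$. The number \eqref{E:Fano degree} is $1$ for $k<n$ and $2$ for $k=n$. So $Z$ is a Fano $n$-fold that satisfies Bott vanishing in every characteristic.

It is not toric. The map $\pi:Z\to SL_3/B$ is surjective, and $\pi_*\cO_Z=\cO_{SL_3/B}$ by \eqref{E:product} and normality. If $Z$ were toric, its contraction $SL_3/B$ would be toric too. This is impossible, since $\chi(SL_3/B,\Omega^2\otimes L(\varpi_1+\varpi_2))=-1$ \cite[\S2]{Tot23}. Smooth toric Fano varieties are rigid, so it also follows that $-K_Z$ cannot stay ample in a degeneration of $Z$ to a smooth toric variety.

For $n\geq 5$, deleting two consecutive letters leaves an alternating word of length at least three. So Theorem \ref{T:brick}(2) applies. Since $K_Y=K_Z|_Y$, the brick manifold $Y$ is a Fano $(n-3)$-fold that satisfies Bott vanishing.
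\end{example}

Bott vanishing also determines the spaces of twisted forms as representations of the maximal torus. Let $s_i$ be the simple reflections, let $y$ be a variable, and put
$$\partial_if=\frac{f-e^{-\alpha_i}s_if}{1-e^{-\alpha_i}},\qquad\Theta_if=\partial_i\bigl((1+ye^{-\alpha_i})f\bigr).$$
Here $\partial_i$ is the Demazure operator, and $\Theta_i-1$ is a Demazure--Lusztig operator.

\begin{cor}
Let $L=\sum m_kH_k$ with all $m_k\geq 1$, with its natural linearization. Then
$$\sum_py^p\,\ch H^0(Z,\Omega^p_Z\otimes L)^*=\Theta_{i_1}\Bigl(e^{m_1\varpi_{i_1}}\,\Theta_{i_2}\bigl(e^{m_2\varpi_{i_2}}\cdots\Theta_{i_n}(e^{m_n\varpi_{i_n}})\cdots\bigr)\Bigr).$$
In particular, every monomial $y^pe^\lambda$ has a nonnegative coefficient on the right.
\end{cor}

\begin{proof}
Pushing down the tower one step at a time gives Demazure's formula \cite{Dem74}, \cite[\S8.2]{Kum02}:
$$\sum_q(-1)^q\ch H^q\Bigl(Z,\sum_kL_k(\lambda_k)\Bigr)^*=\partial_{i_1}\bigl(e^{\lambda_1}\partial_{i_2}(e^{\lambda_2}\cdots\partial_{i_n}(e^{\lambda_n})\cdots)\bigr).$$
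The bundle $\Omega^p_Z$ is equivariantly filtered by the line bundles $-\sum_{k\in S}L_k(\alpha_{i_k})$ with $|S|=p$. Summing over $S$ shows that the right-hand side of the corollary is the generating function of the dual equivariant Euler characteristics of the $\Omega^p_Z\otimes L$. Now apply Theorem \ref{T:main}.
\end{proof}

The positivity is not formal, since $\Theta_i(1)=1-y$. We close with two limits on the results.

\begin{example}\label{E:sharp}
Take $G=SL_2$ and the word $(1,1)$. Then $Z=\P^1\times\P^1$, the divisor $D_1$ is a fiber of the first projection, and $D_2$ is the diagonal. Let $D'=D$ and $L=H_1+H_2=\cO(1,1)$. The filtration of Proposition \ref{P:filtration} gives
$$0\to\cO(-2,0)\to\Omega^1_Z(\log D)(-D)\otimes L\to\cO(0,-1)\to 0.$$
Hence
$$H^1(Z,\Omega^1_Z(\log D)(-D)\otimes L)\simeq\Bbbk.$$
For $\bd=(0,0)$ we have $\mu_1=\mu_2=1$, so the strict inequality in Theorem \ref{T:KV}(ii) is needed. For $\bd=(0,\varepsilon)$ we have $\mu_1=\mu_2=1-\varepsilon$, so the bound $1$ cannot be replaced by a smaller number. In particular, ampleness of $L-\bd D'$, which suffices in the toric setting of \cite{Wei23}, does not suffice for the pair $(Z,D)$.
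\end{example}

\begin{remark}\label{R:tower}
Theorem \ref{T:main} fails for general towers of $\P^1$-bundles, even Fano ones. A smooth divisor $X$ of degree $(1,1,1)$ in $\P^1\times\P^1\times\P^2$ is a $\P^1$-bundle over $\P^1\times\P^1$, and $\chi(X,\Omega^2_X(1,1,1))=-1$ \cite[\S2]{Tot23}.
\end{remark}

\end{document}
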